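\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Minors and Pfaffians are shortest]{Minors and Pfaffians are shortest:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Kahle and Wiersig proved that a nonzero polynomial vanishing on all matrices of rank $r$ has at least $(r+1)!$ terms, and that for $r\geq 2$ only the $(r+1)$-minors attain this bound, up to Frobenius powers and one-term factors. We give a short, elementary proof of both statements in every characteristic, and of their analogues for Pfaffians. The main observation is that setting two columns equal cannot lengthen a polynomial. This forces a shortest polynomial to be alternating in $r+1$ columns, and then any one of its terms determines all the others.
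\end{abstract}

\maketitle

\section{Introduction}

The least number of terms of a nonzero polynomial in an ideal is easy to define and difficult to determine, since cancellation may produce short elements in degrees far above those of the generators. Already the detection of binomials requires a substantial algorithm~\cite{JKK}. For the ideal of $(r+1)$-minors of a generic matrix, Kahle and Wiersig \cite{KW} showed that this number exceeds $(r+1)!/2$. Draisma, Kahle and Wiersig \cite{DKW} then proved that it equals $(r+1)!$, found all polynomials of that length, and did the same for Pfaffian ideals. We know of no other proof of their theorems. Related results, in which circuit complexity takes the place of the number of terms, are due to Andrews and Forbes \cite{AF} and to Dey and Guo \cite{DG}.

The proof in \cite{DKW} expands a polynomial along a row and applies a proposition about very general linear subspaces. That proposition rests on Borel's fixed point theorem, generic initial spaces, and a characteristic-free version of a case of Fl{\o}ystad's theorem \cite{Fl}, obtained from Bertini's theorem. To recognise the determinant afterwards, the authors use matrix completion and a second induction on $r$. Its base is a case analysis of sets of six permutations, and its step uses Gr\"obner bases of determinantal ideals.

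Here we prove the same results (Theorems~\ref{thm:Mats} and~\ref{thm:Skew}) without any of these tools. We take from \cite{DKW} the induction by row expansion for the lower bound, and the idea of reading off the shape of each row from a statement about subspaces. Two things are new. First, we prove that statement (Proposition~\ref{prop:Linear}) by linear algebra and three substitutions of binary linear forms. Second, we identify two columns to show that a shortest polynomial is alternating, after which the Leibniz formula finishes the proof. This treats all $r\geq 2$ at once, and it carries over to Pfaffians. No result from the papers above is used.

\subsection*{Notation and conventions}

The field $K$ is algebraically closed, and $p$ is its characteristic if that is positive and $1$ otherwise. A \emph{term} is a nonzero scalar times a monomial. A \emph{shortest} element of an ideal is a nonzero element with as few terms as possible. We write $x[R,J]$ for the submatrix of $x$ with rows $R$ and columns $J$, and $\Sym(J)$ for the group of permutations of~$J$.

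\section{Few monomials stay independent on a general subspace}

Let $r\geq 1$ and let $z=(z_1,\ldots,z_r)$ be a row of variables. We call distinct monomials $u_1,\ldots,u_N\in K[y_1,\ldots,y_n]$ \emph{$r$-dependent} if the polynomials $u_1(zB),\ldots,u_N(zB)\in K[z]$ are linearly dependent for all $B$ in a nonempty Zariski open subset of $K^{r\times n}$. Linear dependence amounts to the vanishing of minors of a coefficient matrix, and these are polynomials in $B$. So it then holds for every $B$. In other words, $r$-dependent monomials are linearly dependent on \emph{every} subspace of $K^n$ of dimension at most~$r$.

\begin{prop}\label{prop:Linear}
If $u_1,\ldots,u_N$ are $r$-dependent, then $N\geq r+1$. If moreover $N=r+1\geq 3$ and no variable divides all the $u_k$, then they are the $q$-th powers of $r+1$ distinct variables, where $q=p^e$ for some $e\geq 0$.
\end{prop}

\begin{re}
This is a version of \cite[Proposition~2.1]{DKW}, which concerns polynomials vanishing on a very general $r$-dimensional subspace $U$. To recover that result, note that there are only countably many finite sets of monomials. Hence a set that is linearly dependent on a very general $U$ is $r$-dependent. We will not need very general subspaces.
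\end{re}

\begin{proof}[Proof of Proposition~\ref{prop:Linear}]
Consider the map $\mu=(u_1,\ldots,u_N)\colon K^n\to K^N$. For a subspace $U\subseteq K^n$, the span of $\mu(U)$ has the same dimension as the span of the functions $u_k|_U$. So $\mu(K^n)$ spans $K^N$, whereas $\mu(U)$ does not if $\dim U\leq r$.
\medskip

\noindent{\bf Part 1: the lower bound.}
Choose $N$ vectors whose images under $\mu$ span $K^N$. They do not lie in a subspace of dimension at most $r$, so $N\geq r+1$.
\medskip

\noindent{\bf Part 2: the case of equality.}
Let $P\subseteq K^n$ be a subspace of dimension at most $2$. If $\mu(P)$ contained three independent vectors, then by adjoining $N-3=r-2$ suitable vectors to $P$ we would get a subspace $U$ of dimension at most $r$ with $\mu(U)$ spanning $K^N$. Therefore
\begin{equation}\label{eq:three}
\begin{gathered}
\text{any three of the $u_k$ become linearly dependent whenever}\\
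\text{linear forms in two variables $s,t$ are substituted for the $y_j$.}
\end{gathered}
\end{equation}
We apply this to three substitutions.

First substitute pairwise non-proportional linear forms $\ell_j$ for the $y_j$. By unique factorisation the $u_k(\ell)$ are pairwise non-proportional, so by \eqref{eq:three} any two of them span all the others. If $y_j$ divided two of the $u_k$, then $\ell_j$ would divide every $u_k(\ell)$, and so $y_j$ would divide every $u_k$. Hence the $u_k$ involve disjoint sets of variables.

Next send the variables of $u_1$ to $s$, those of $u_2$ to $t$, and those of $u_3$ to $s+t$. At most one of the degrees $d_k=\deg u_k$ is zero, so the three images are pairwise non-proportional, and \eqref{eq:three} gives
\[
(s+t)^{d_3}=a s^{d_1}+b t^{d_2}\qquad\text{with } a,b\neq 0.
\]
Thus the three degrees have a common value $q>0$, and $(s+t)^q=s^q+t^q$. This identity holds only if $q$ is a power of $p$.

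Finally, if $u_3$ involved more than one variable, we could instead send one of them to $s$ and the rest to $t$. The images $s^q,t^q,s^ct^{q-c}$ with $0<c<q$ would contradict \eqref{eq:three}. So $u_3$ is the $q$-th power of a variable. As the numbering of the $u_k$ was arbitrary, we are done.
\end{proof}

\section{Minors are the shortest equations for bounded rank}
\label{sec:Mats}

The following is \cite[Theorem~3.1]{DKW}.

\begin{thm}\label{thm:Mats}
Let $m,n\geq r\geq 0$, and let $f$ be a nonzero polynomial that vanishes on all matrices of rank $r$ in $K^{m\times n}$. Then $f$ has at least $(r+1)!$ terms. If $r\geq 2$ and $f$ has exactly $(r+1)!$ terms, then $f=w\Delta^{p^e}$ for a term $w$, an $(r+1)$-minor $\Delta$ and an integer $e\geq 0$.
\end{thm}

\begin{re}
The binomial $x_{11}x_{22}x_{33}-x_{12}x_{23}x_{31}$ shows that the second statement fails for $r=1$.
\end{re}

Extending scalars to an algebraic closure gives the version for ideals.

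\begin{cor}
Over any field, the conclusions of Theorem~\ref{thm:Mats} hold for every nonzero $f$ in the ideal generated by the $(r+1)$-minors of a generic matrix. \qed
\end{cor}

Let $I_r\subseteq K[x_{ij}]$ be the ideal of polynomials vanishing on the $m\times n$-matrices of rank at most $r$. These matrices are the products of an $m\times r$-matrix and an $r\times n$-matrix. So they form an irreducible variety, in which those of rank exactly $r$ are dense. Thus the theorem is a statement about $I_r$, and $I_r$ is prime. For $r\geq 1$ it contains no monomial, so monomial factors can be cancelled from its elements.

The \emph{expansion} of a nonzero polynomial $f$ along a row is
\[
f=f_1u_1+\cdots+f_Nu_N,
\]
where the $u_k$ are distinct monomials in the variables of that row and the $f_k$ are nonzero polynomials in the other variables. We call $N$ the \emph{width} of $f$ in that row. These definitions and the next lemma apply equally to columns.

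\begin{lm}\label{lm:Row}
Let $r\geq 1$, and expand a shortest element $f$ of $I_r$ along a row. Then every $f_k$ lies in $I_{r-1}$. If $N\neq 1$, then the $u_k$ are $r$-dependent, and so $N\geq r+1$.
\end{lm}

\begin{proof}
Changing the given row of a matrix of rank at most $r-1$ arbitrarily yields a matrix of rank at most $r$. Hence $f_k\in I_{r-1}$.

Suppose that $N\geq 2$ and that the row is, say, the last one. A matrix has rank at most $r$ exactly when it consists of a block $AB$ above a row $zB$, for some $A\in K^{(m-1)\times r}$, $B\in K^{r\times n}$ and $z\in K^r$. So we have the identity
\[
f_1(AB)\,u_1(zB)+\cdots+f_N(AB)\,u_N(zB)=0.
\]
Since $f_1$ has fewer terms than $f$, it is not in $I_r$. We can thus fix $A$ such that the open set of all $B$ with $f_1(AB)\neq 0$ is nonempty. Hence the $u_k$ are $r$-dependent, and Proposition~\ref{prop:Linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mats}]\ \\
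\noindent{\bf Part 1: the lower bound.}
We use induction on $r$, the case $r=0$ being trivial. For $r\geq 1$, a shortest $f\in I_r$ has at least two terms, so its width $N$ in some row is not $1$. By Lemma~\ref{lm:Row} we have $N\geq r+1$, and by induction each $f_k$ has at least $r!$ terms. Hence $f$ has at least $N\cdot r!\geq (r+1)!$ terms.
\medskip

\noindent{\bf Part 2: the case of equality.}
Let $r\geq 2$ and let $f\in I_r$ have $(r+1)!$ terms, so that it is shortest. We may assume that no variable divides $f$. In a row on which $f$ depends, the width is then not $1$, and by the count in Part~1 it is exactly $r+1$. Lemma~\ref{lm:Row} and Proposition~\ref{prop:Linear} show that the expansion along such a row $i$ has the form
\begin{equation}\label{eq:row}
f=\sum_{j\in J} f_j\,x_{ij}^{q},\qquad |J|=r+1,\quad q=p^e,
\end{equation}
where $J$ and $q$ may depend on $i$. The same holds for columns. In particular, $f$ is an additive function of each column on which it depends. Fix one such row $i$, with its $J$ and $q$. Every column $j\in J$ has that same exponent $q$, because it shares the variable $x_{ij}$ with row $i$.

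Take distinct $j,j'\in J$, and let $g$ be obtained from $f$ by substituting column $j$ for column $j'$. Then $g\in I_r$, and each term of $f$ is sent to a term. Suppose that $g\neq 0$. By Part~1, no two of these $(r+1)!$ terms can combine. So $g$ is shortest too, and its expansion along row $i$ involves precisely the monomials $x_{il}^q$ with $l\in J\setminus\{j'\}$. Its width there is $r$, which Lemma~\ref{lm:Row} forbids since $1<r<r+1$. Hence $g=0$.

A biadditive function that vanishes when its two arguments agree changes sign when they are exchanged. So, with $\Sym(J)$ permuting the columns,
\begin{equation}\label{eq:alt}
\sigma f=\sgn(\sigma) f\qquad\text{for all }\sigma\in\Sym(J).
\end{equation}
Pick a term $T$ of $f$. By the expansions along columns, $T=w\prod_{j\in J}x_{\rho(j),j}^q$ for a term $w$ not involving the columns in $J$. By the expansions along rows, the indices $\rho(j)$ are distinct. The $(r+1)!$ terms $\sgn(\sigma)\,\sigma T$ therefore have distinct monomials. By \eqref{eq:alt} they are terms of $f$, and $f$ has no room for any others. Thus
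\[
f=\sum_{\sigma\in\Sym(J)}\sgn(\sigma)\,\sigma T=\pm\, w\cdot\bigl(\det x[\rho(J),J]\bigr)^q. \qedhere
\]
\end{proof}

\section{Pfaffians are the shortest in the skew-symmetric case}

Now let $x$ be the generic skew-symmetric $m\times m$-matrix, with $x_{ji}=-x_{ij}$ and $x_{ii}=0$. For even $r$, a principal $(r+2)$-Pfaffian vanishes in rank at most $r$. Its terms correspond to the perfect matchings of its index set, and their number is
\[
(r+1)!!=(r+1)(r-1)\cdots 1=\frac{(r+1)!}{2^{r/2}\,(r/2)!}.
\]
The following is \cite[Theorem~4.1]{DKW}.

\begin{thm}\label{thm:Skew}
Let $m\geq r\geq 0$ with $r$ even, and let $f$ be a nonzero polynomial that vanishes on all skew-symmetric $m\times m$-matrices of rank $r$. Then $f$ has at least $(r+1)!!$ terms. If it has exactly that many, then $f=w\Pi^{p^e}$ for a term $w$, a principal $(r+2)$-Pfaffian $\Pi$ and an integer $e\geq 0$.
\end{thm}

As before, extending scalars yields a statement about ideals.

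\begin{cor}
Over any field, the conclusions of Theorem~\ref{thm:Skew} hold for every nonzero $f$ in the ideal generated by the principal $(r+2)$-Pfaffians of $x$. \qed
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:Skew}]
For $r=0$ both claims are clear, since the $2$-Pfaffians are the variables. Let $r\geq 2$ and fix an invertible skew-symmetric $r\times r$-matrix $\Omega$. The skew-symmetric matrices of rank at most $r$ are the matrices $C^T\Omega C$ with $C\in K^{r\times m}$. So again those of rank $r$ are dense among them, and their ideal, which we now denote by $I_r$, is prime and contains no monomial.
\medskip

\noindent{\bf Part 1: the lower bound.}
Lemma~\ref{lm:Row} holds with $I_{r-2}$ in place of $I_{r-1}$. Indeed, changing a row together with the corresponding column raises the rank by at most $2$, which gives the first claim. For the second, write $C=(B\mid c)$ with last column $c$. Then $C^T\Omega C$ has upper left block $B^T\Omega B$ and last row $(zB,0)$, where $z=c^T\Omega$ is arbitrary. Hence $\sum_k f_k(B^T\Omega B)\,u_k(zB)=0$. If $N\geq 2$, then $f_1\notin I_r$, so this relation is nontrivial on a nonempty open set of matrices $B$.

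By induction, a shortest element of $I_r$ therefore has at least $(r+1)\cdot(r-1)!!=(r+1)!!$ terms.
\medskip

\noindent{\bf Part 2: the case of equality.}
Let $f\in I_r$ have $(r+1)!!$ terms. We may assume that no variable divides $f$, and then $f$ has an expansion \eqref{eq:row} along every row on which it depends. So $f$ is additive in each of these rows, and the variables in any term of $f$ form a perfect matching of their indices. Fix one such row $i$, with its $J$ and $q$. Then $i\notin J$, and all rows in $J$ have exponent $q$.

Take distinct $j,j'\in J$ and let $g\in I_r$ be obtained from $f$ by replacing the index $j'$ with $j$ in all variables. Each term goes to a term or to zero. If $g\neq 0$, then by Part~1 no term is lost and no two combine. So $g$ is shortest and has width $r$ in row $i$, which is impossible. Hence $g=0$. For any skew-symmetric $m\times m$-matrix $M$, the function $Q\mapsto f(Q^TMQ)$ on $K^{m\times m}$ is thus additive in each of the columns $j,j'$ of $Q$ and vanishes when they agree. Exchanging these two columns of the identity matrix proves \eqref{eq:alt}, where $\Sym(J)$ now permutes rows and columns simultaneously.

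Pick a term $T$ of $f$, and let $h\leq r/2$ be the number of edges of its matching that lie inside $J$. An element of $\Sym(J)$ preserving the matching permutes these $h$ edges and fixes every index matched outside $J$. So the orbit of the monomial of $T$ has at least $(r+1)!/(2^hh!)$ elements. All of them occur in $f$, which forces $h=r/2$ and shows that $f$ has no other monomials. The one remaining index in $J$ is matched with $i$. Therefore $T=wT_0^q$, where $T_0$ is a term of the Pfaffian $\Pi$ on $J\cup\{i\}$ and $w$ is a term involving none of these indices. Now every monomial of $f$ occurs in $w\Pi^q$, and $T$ cancels in $f-w\Pi^q\in I_r$. This difference has fewer than $(r+1)!!$ terms, so it is zero.
\end{proof}

\section{The symmetric case}

In \cite[Section~5]{DKW} it is suggested that, in characteristic other than $2$, the principal minors are the shortest equations for symmetric matrices of bounded rank. Our argument does not decide this. A row of a symmetric matrix contains a diagonal entry, which is quadratic rather than linear in the vector $z$ of Lemma~\ref{lm:Row}, so Proposition~\ref{prop:Linear} no longer applies to the monomials in that row.

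\end{document}
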